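\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{On Simple Quasi-Lisse Vertex Algebras\\ with Disconnected Associated Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the associated variety of a simple, conformal, quasi-lisse vertex algebra can have any finite number of connected components, with prescribed stable birational types. The examples are \'etale extensions of $\beta\gamma$ systems. We compute their Zhu algebras and parametrize their irreducible positive energy modules. It follows that the Arakawa--Moreau irreducibility conjecture fails without its hypotheses on the grading. The conformal weights of our examples are unbounded below, and we do not settle the conjecture itself.
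\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 17B69; 17B63; 16S32

\section{Introduction}

{\bf Associated varieties of simple vertex algebras.}
For a vertex algebra $V$, the quotient $R_V=V/C_2(V)$ is a Poisson algebra \cite{Z}. Its maximal spectrum $X_V$ is the associated variety of $V$ \cite{A12}. A finitely strongly generated vertex algebra is called \emph{quasi-lisse} if $X_V$ has finitely many symplectic leaves \cite{AK}.

Let $V$ be simple, conformal and finitely strongly generated. Assume also that it is \emph{conical}, that is, its conformal weights are non-negative and $V_0=\C\mathbf 1$. Arakawa and Moreau conjectured that $X_V$ is then equidimensional, and that it is irreducible if $V$ is quasi-lisse \cite[Conjecture~1]{AM}. The second statement is modelled on the irreducibility theorem for primitive ideals of Joseph \cite{J} and its generalization by Ginzburg \cite{G}. Examples among $\mathcal W$-algebras were studied in \cite{AM2}. For simple affine vertex algebras at rational levels, Shan, Yan and Zhao have proposed an explicit description of $X_V$ \cite{SYZ}; the type $A$ case is treated in \cite{TypeA}.

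Several important quasi-lisse vertex algebras are not conical. Among them are the algebras of chiral differential operators on connected groups and the equivariant $\mathcal W$-algebras used to construct the chiral algebras of class $\cS$ \cite{A18}. These algebras are simple and their associated varieties are irreducible. It is therefore natural to ask whether simplicity alone forces the associated variety of a conformal quasi-lisse vertex algebra to be irreducible.

\medskip
{\bf Disconnected associated varieties.}
In this paper, we answer this question in the negative.

\begin{Theorem}\label{main}
Let $Z$ be a non-empty affine scheme, not necessarily connected, which is \'etale over $\A^d$. There exist $m\ge1$ and a simple, finitely strongly generated, $\Z$-graded conformal vertex algebra $V$ such that
\[
\Spec R_V\cong T^*M,\qquad M=Z\times\A^m\times\mathbb G_m,
\]
as Poisson schemes. The vertex algebra $V$ is quasi-lisse and classically free, and its central charge is $2\dim M$.
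\end{Theorem}

\begin{Corollary}\label{bir}
Let $Y_1,\dots,Y_r$ be irreducible complex varieties, $r\ge1$. There is a simple conformal quasi-lisse vertex algebra whose associated variety is smooth and has exactly $r$ connected components, the $i$-th being stably birational to $Y_i$.
\end{Corollary}

The algebras in Theorem~\ref{main} are not conical, and their associated varieties are equidimensional. Thus we neither prove nor disprove the conjecture of \cite{AM}. We show that any proof of its second part must use the hypotheses on the grading, even for classically free algebras with reduced $R_V$. Negative weights are unavoidable in a disconnected example (cf.\ Remark~\ref{sharp}).

\medskip
{\bf Constructing the algebras.}
The smallest examples come from a $\beta\gamma$ system of rank two, with $\gamma$-fields $y$ and $e$ of conformal weights $0$ and $1$. We invert $e$ and adjoin an invertible field $u$ satisfying
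\begin{equation}\label{small}
u^r=1+e^{-1}\partial y .
\end{equation}
This equation is irreducible, which makes the resulting vertex algebra simple. Modulo $C_2(V)$ it becomes $u^r=1$, so the associated variety has $r$ components.

Extending $\beta\gamma$ systems by functions of the $\gamma$-fields goes back to Malikov, Schechtman and Vaintrob \cite{MSV}; see \cite{ADS} for a recent treatment of localization. Here we also allow algebraic functions of their derivatives. Such algebras belong to the framework of chiral differential operators on smooth $\mathcal D$-schemes of Beilinson and Drinfeld \cite[Section~3.9]{BD}. We construct them directly from Wick's formula. The proof of simplicity follows the usual argument for rings of differential operators.

\medskip
{\bf Classification of irreducible modules.}
The computation of $R_V$ also determines the Zhu algebra $A(V)$.

\begin{Theorem}\label{modules}
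Let $V$ be the vertex algebra constructed for Theorem~\ref{main}, and let $M_1,\dots,M_r$ be the connected components of $M$. Then
\[
A(V)\cong\mathcal D(M_1)\times\dots\times\mathcal D(M_r).
\]
The irreducible positive energy $V$-modules are parametrized by pairs $(i,U)$, where $1\le i\le r$ and $U$ is an isomorphism class of irreducible $\mathcal D(M_i)$-modules. All of them have lowest conformal weight zero.
\end{Theorem}

{\bf Setup.}
\begin{itemize}\itemsep=0pt
\item Vertex algebras are purely even and defined over $\C$. We write $Y(a,z)=\sum_n a_{(n)}z^{-n-1}$ and denote the translation operator by $T$.
\item A conformal vertex algebra has a Virasoro vector $\omega$ with $L(-1)=T$ and $L(0)$ diagonalizable. We impose no lower bound on the weights and no finiteness condition on the weight spaces.
\item For a smooth affine scheme $M$, the rings of functions and of differential operators are denoted by $\cO(M)$ and $\mathcal D(M)$.
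\end{itemize}

\section{Preliminaries}

\subsection{The $C_2$-algebra and the Zhu algebra}

Let $V$ be a $\Z$-graded conformal vertex algebra. As in \cite{DK,DGRZ}, we treat the two algebras together. For $t\in\{0,1\}$ and homogeneous $a$, set
\[
a\circ_t b=\Res_z\frac{(1+tz)^{\wt a}}{z^2}Y(a,z)b,\qquad
a*_t b=\Res_z\frac{(1+tz)^{\wt a}}{z}Y(a,z)b,
\]
and extend linearly. Let $O_t(V)$ be the span of all $a\circ_t b$. Then
\[
R_V=V/O_0(V),\qquad A(V)=V/O_1(V)
\]
are associative algebras under $*_0$ and $*_1$, respectively. The Poisson bracket of $R_V$ is induced by $a_{(0)}b$.

A \emph{positive energy module} is a $V$-module $W=\bigoplus_{n\ge0}W(n)$ such that $a_{(k)}W(n)\subset W(n+\wt a-k-1)$. We use Zhu's theorem in the following form, which does not require the weights of $V$ to be bounded below.

\begin{Proposition}[{\cite{Z}, \cite[Section~2]{DK}}]\label{zhu}
Taking the top component gives a bijection between the isomorphism classes of irreducible positive energy $V$-modules and those of irreducible $A(V)$-modules. The class of a homogeneous vector $a$ acts on the top component as $a_{(\wt a-1)}$.
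\end{Proposition}

\subsection{Li's filtration}

Let $F^nV$ be the span of the vectors
\[
a^1_{(-n_1-1)}\cdots a^s_{(-n_s-1)}\mathbf 1,\qquad a^j\in V,\quad n_j\ge0,\quad \sum_j n_j\ge n .
\]
The associated graded algebra $\gr_FV$ is a commutative differential algebra generated by $R_V=V/F^1V$ \cite{Li}. Hence there is a surjection
\begin{equation}\label{jets}
\cO(J_\infty\Spec R_V)\longrightarrow\gr_FV,
\end{equation}
where $J_\infty$ denotes the arc space. One calls $V$ \emph{classically free} if \eqref{jets} is an isomorphism.

\subsection{The $\beta\gamma$ system}

Let $\cS$ be the $\beta\gamma$ system with generators $\beta_i,\gamma_i$, $1\le i\le N$, and operator product expansions
\[
\beta_i(z)\gamma_j(w)\sim\frac{\delta_{ij}}{z-w},\qquad
\beta_i(z)\beta_j(w)\sim0,\qquad \gamma_i(z)\gamma_j(w)\sim0 .
\]
We identify $\cS$ with the polynomial ring in the variables
\[
\gamma_{i,n}=T^n\gamma_i/n!,\qquad \beta_{i,n}=T^n\beta_i/n!,\qquad n\ge0 .
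\]
Juxtaposition will always mean the commutative product. Put $D_{i,n}=\partial/\partial\gamma_{i,n}$ and $E_{i,n}=\partial/\partial\beta_{i,n}$. For $n\ge0$, we have
\begin{gather}
(\beta_i)_{(-n-1)}=\beta_{i,n},\qquad (\beta_i)_{(n)}=D_{i,n},\nonumber\\
(\gamma_i)_{(-n-1)}=\gamma_{i,n},\qquad (\gamma_i)_{(n)}=-E_{i,n}.\label{modes}
\end{gather}

We choose the conformal vector
\begin{equation}\label{omega}
\omega=\sum_{i<N}\beta_{i,0}\gamma_{i,1}-\beta_{N,1}\gamma_{N,0}
\end{equation}
of central charge $2N$. The weights are $\wt\gamma_{i,n}=n+\delta_{iN}$ and $\wt\beta_{i,n}=n+1-\delta_{iN}$. The operators $T=L(-1)$ and $H=L(0)$ are the derivations
\begin{align}
T&=\sum_{i,n}(n+1)\bigl(\gamma_{i,n+1}D_{i,n}+\beta_{i,n+1}E_{i,n}\bigr),\label{T}\\
H&=\sum_{i,n}\bigl((\wt\gamma_{i,n})\gamma_{i,n}D_{i,n}+(\wt\beta_{i,n})\beta_{i,n}E_{i,n}\bigr).\label{H}
\end{align}

The field $Y(a,z)$ is the normally ordered polynomial $a$ in the divided derivatives of the generating fields. Split each of these into its creation and annihilation parts and apply Taylor's formula. This gives Wick's formula (cf.\ \cite{K})
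\begin{equation}\label{wick}
Y(a,z)b=\operatorname{mult}\circ\bigl(\exp(zT)\otimes1\bigr)\exp\bigl(\Lambda(z)\bigr)(a\otimes b),
\end{equation}
where $\operatorname{mult}$ is the commutative product and
\begin{equation}\label{contr}
\Lambda(z)=\sum_{i=1}^N\sum_{p,q\ge0}(-1)^p\binom{p+q}{p}z^{-p-q-1}
\bigl(E_{i,p}\otimes D_{i,q}-D_{i,p}\otimes E_{i,q}\bigr).
\end{equation}
We refer to the terms of $\Lambda(z)$ as \emph{contractions}.

\section{Simple \'etale extensions of the $\beta\gamma$ system}

In this section, we construct the vertex algebra $V$ and prove that it is conformal and simple.

\subsection{The commutative algebra}\label{ring}

Every \'etale algebra has a presentation with equally many generators and relations and with invertible Jacobian determinant \cite[Tag~00U9]{St}. We may therefore write
\[
\cO(Z)=\C[x_1,\dots,x_d,u_1,\dots,u_m,g^{-1}]/(P_1,\dots,P_m),
\]
where $m\ge1$, $P_j\in\C[x,u]$ and $g=\det(\partial P_j/\partial u_l)\ne0$. Set $N=d+m+1$ and
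\[
x_i=\gamma_{i,0},\qquad y_j=\gamma_{d+j,0},\qquad y_j'=\gamma_{d+j,1},\qquad e=\gamma_{N,0},
\]
for $1\le i\le d$ and $1\le j\le m$. Let $B=\C[\gamma_{i,n}]$, and define
\begin{equation}\label{K}
K=B[u_1,\dots,u_m,e^{-1},g^{-1}]\big/\bigl(eP_j(x,u)-y_j'\ \big|\ 1\le j\le m\bigr).
\end{equation}
For $n\ge1$, define $B_n$ and $K_n$ in the same way, using only the variables $\gamma_{i,k}$ with $k\le n$.

\begin{Lemma}\label{etale}\quad
\begin{itemize}\itemsep=0pt
\item[$(1)$] Each $K_n$ is a noetherian domain, and $K$ is the increasing union of the $K_n$.
\item[$(2)$] The map $B_n\to K_n$ is \'etale and injective.
\item[$(3)$] Every derivation $B\to K$ extends uniquely to a derivation of $K$. The extensions of the $D_{i,k}$ commute and preserve $K_n$. They vanish on $K_n$ for $k>n$.
\end{itemize}
\end{Lemma}

\begin{proof}
The relations eliminate the variables $y_j'$. So $K_n$ is the localization at $eg$ of the polynomial ring in $u_1,\dots,u_m$ and the remaining variables. The same holds for $K$. This proves (1).

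The Jacobian determinant of the relations with respect to $u$ is the unit $e^mg$. Thus $B_n\to K_n$ is \'etale. An \'etale morphism is open and $K_n\ne0$, so the map is injective. This proves (2).

Applying a derivation to the relations gives a linear system for its values on the $u_l$. The matrix of this system is invertible over $K_1$. Hence the extension exists and is unique, and the claims about $K_n$ follow. The commutator of two extended $D_{i,k}$ is a derivation vanishing on $B$, so it is zero.
\end{proof}

Now put
\[
V=K[\beta_{i,n}\mid 1\le i\le N,\ n\ge0]\supset\cS .
\]
We extend $D_{i,n}$ to $V$ so that it kills the $\beta$-variables, and $E_{i,n}$ so that it kills $K$. We write $\deg a$ for the polynomial degree of $a$ in the $\beta$-variables.

Define $T$ on $V$ by \eqref{T}; the sum is finite on each vector. The relations in \eqref{K} are homogeneous if $\wt u_l=0$, so $V$ is $\Z$-graded. By the uniqueness in Lemma~\ref{etale}(3), its grading operator is given by \eqref{H}, and $D_{i,n}$ is homogeneous of weight $-\wt\gamma_{i,n}$.

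\subsection{The vertex algebra structure}

\begin{Proposition}\label{va}\quad
\begin{itemize}\itemsep=0pt
\item[$(1)$] Formula \eqref{wick} makes $V$ a vertex algebra containing $\cS$.
\item[$(2)$] The vector $\omega$ is a conformal vector of $V$, and $L(0)=H$.
\item[$(3)$] The vectors $\beta_i$, $\gamma_i$, $u_l$, $e^{-1}$, $g^{-1}$ strongly generate $V$.
\end{itemize}
\end{Proposition}

\begin{proof}
(1) Only finitely many contractions act non-trivially on a given $a\otimes b$, and each lowers $\deg a+\deg b$. Hence \eqref{wick} defines an element of $V((z))$. Clearly $Y(1,z)=\operatorname{id}$ and $Y(a,z)1=\exp(zT)a$. It remains to prove the Borcherds identity
\begin{align*}
&\sum_{j\ge0}\binom kj(a_{(l+j)}b)_{(k+n-j)}c\\
&\qquad=\sum_{j\ge0}(-1)^j\binom lj\bigl(a_{(k+l-j)}b_{(n+j)}c-(-1)^lb_{(l+n-j)}a_{(k+j)}c\bigr).
\end{align*}

Fix $k,l,n\in\Z$, an integer $s\ge1$, and monomials $\mu_1,\mu_2,\mu_3$ in the $\beta$-variables. It suffices to take
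\[
a=f_1\mu_1,\qquad b=f_2\mu_2,\qquad c=f_3\mu_3,\qquad f_1,f_2,f_3\in K_s .
\]
For any two of these vectors, the order of the pole in \eqref{wick} is bounded in terms of $s$ and the $\mu_i$. So $j$ may be restricted to a finite range independent of the $f_i$.

Expand both sides using \eqref{wick}, \eqref{T} and the Leibniz rule. Their difference becomes a finite sum
\begin{equation}\label{tri}
\sum_{\alpha=(\alpha_1,\alpha_2,\alpha_3)}c_\alpha\,(D^{\alpha_1}f_1)(D^{\alpha_2}f_2)(D^{\alpha_3}f_3).
\end{equation}
Here the $D^{\alpha_i}$ are monomials in the commuting derivations $D_{h,p}$ with $p\le s$, and the coefficients $c_\alpha\in\cS$ do not depend on the $f_i$.

Since $\cS$ is a vertex algebra, \eqref{tri} vanishes when all $f_i$ lie in $B_s$. Suppose that some $c_\alpha$ is non-zero, and choose such an $\alpha$ of least total degree. For the monomials $f_i=\gamma^{\alpha_i}$, the sum \eqref{tri} equals $\alpha_1!\alpha_2!\alpha_3!\,c_\alpha$, a contradiction. Thus all $c_\alpha$ vanish, and the identity holds for all $f_i\in K_s$.

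Note that \eqref{wick} gives the formulas \eqref{modes} on $V$, as well as
\begin{equation}\label{comm}
Y(f,z)f'=\bigl(\exp(zT)f\bigr)f',\qquad f,f'\in K .
\end{equation}

(2) The vector $\omega$ is linear in the $\beta$-variables. So for $f\in K$, at most one contraction occurs in $Y(\omega,z)f$. It follows that $L(-1)$ and $L(0)$ restrict to derivations of $K$. They agree with $T$ and $H$ on $B$, and therefore on $K$.

The commutator formula and the products $\omega_{(j)}\beta_i$, computed in $\cS$, give
\[
[L(-1),\beta_{i,n}]=(n+1)\beta_{i,n+1},\qquad [L(0),\beta_{i,n}]=(\wt\beta_{i,n})\beta_{i,n}
\]
on $V$. Hence $L(-1)-T$ and $L(0)-H$ commute with multiplication by every $\beta_{i,n}$. As they vanish on $K$, they vanish on $V$.

(3) The ring $K$ is generated by the $\gamma_{i,n}$, the $u_l$, $e^{-1}$ and $g^{-1}$. By \eqref{comm}, it is spanned by monomials in negative modes of the listed vectors applied to $1$. By \eqref{modes}, the negative modes of the $\beta_i$ then produce all of $V$.
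\end{proof}

\subsection{Simplicity}

\begin{Proposition}\label{simple}
The vertex algebra $V$ is simple.
\end{Proposition}

\begin{proof}
Let $I$ be a non-zero vertex algebra ideal. By \eqref{modes}, it is stable under all $D_{i,k}$ and $E_{i,k}$. Applying suitable $E_{i,k}$ to a non-zero vector of $I$, we obtain a non-zero $f\in I\cap K_n$ for some $n$. By \eqref{comm}, the set $I\cap K_n$ is an ideal of the ring $K_n$.

Suppose that it lies in a maximal ideal $\mathfrak m$. Since $K_n$ is \'etale over $B_n$, its completion at $\mathfrak m$ is the power series ring in the variables $\gamma_{i,k}-\gamma_{i,k}(\mathfrak m)$, $k\le n$. All derivatives $D^\alpha f$ belong to $\mathfrak m$, so $f$ has zero image in this completion. But $K_n$ is a noetherian domain, so it embeds in the completion by Krull's intersection theorem. This contradicts $f\ne0$. Therefore $1\in I$.
\end{proof}

\section{The associated variety}

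In this section, we compute the subspaces $O_t(V)$ and prove Theorem~\ref{main}.

\subsection{The subspaces $O_t(V)$}

For $t\in\{0,1\}$, let $I_t$ be the ideal of the commutative ring $V$ generated by $(T+tH)V$.

Let $a$ be homogeneous. Expanding $\exp(\Lambda(z))$ into products of contractions, we write
\begin{equation}\label{expand}
Y(a,z)b=\sum_\nu z^{-k_\nu}\bigl(\exp(zT)a_\nu\bigr)b_\nu ,
\end{equation}
a finite sum with each $a_\nu$ homogeneous. The empty product gives $(k_\nu,a_\nu,b_\nu)=(0,a,b)$. Every other term satisfies
\[
k_\nu\ge1,\qquad \deg a_\nu+\deg b_\nu<\deg a+\deg b .
\]
A contraction with indices $p,q$ contributes $p+q+1$ to $k_\nu$ and lowers the weight of the first factor by $p$ or $p+1$. Therefore
\begin{equation}\label{bound}
0\le l_\nu\le k_\nu,\qquad\text{where}\quad l_\nu=\wt a-\wt a_\nu .
\end{equation}

\begin{Lemma}\label{Ot}
We have $O_t(V)=I_t$. Moreover, with the convention $0^0=1$,
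\begin{equation}\label{star}
a*_tb\equiv\sum_{\nu\colon l_\nu=k_\nu}t^{k_\nu}a_\nu b_\nu\pmod{I_t}.
\end{equation}
\end{Lemma}

\begin{proof}
For homogeneous $c$, we have $H\exp(zT)c=(\wt c+zT)\exp(zT)c$. Hence
\[
\frac{d}{dz}\Bigl((1+tz)^{\wt c}\exp(zT)c\Bigr)=(1+tz)^{\wt c-1}(T+tH)\exp(zT)c .
\]
Integrating, we get
\[
(1+tz)^{\wt c}\exp(zT)c=c+\sum_{n\ge1}z^n(T+tH)c^{[n]},
\]
where $c^{[1]}=c$ and $\deg c^{[n]}\le\deg c$. Together with \eqref{expand}, this gives
\[
(1+tz)^{\wt a}Y(a,z)b=\sum_\nu\frac{(1+tz)^{l_\nu}}{z^{k_\nu}}
\Bigl(a_\nu+\sum_{n\ge1}z^n(T+tH)a_\nu^{[n]}\Bigr)b_\nu .
\]
The constant term is $a*_tb$, so \eqref{star} follows from \eqref{bound}.

The coefficient of $z$ is $a\circ_tb$. By \eqref{bound}, the factor $z^{-k_\nu}(1+tz)^{l_\nu}$ contains no positive power of $z$. So the products $a_\nu b_\nu$ do not contribute, and
\[
a\circ_tb=\bigl((T+tH)a\bigr)b+\sum_j\bigl((T+tH)a_j'\bigr)b_j',
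\]
with $\deg a_j'+\deg b_j'<\deg a+\deg b$. This shows that $O_t(V)\subset I_t$. The products $((T+tH)a)b$ span $I_t$, so the reverse inclusion follows by induction on $\deg a+\deg b$.
\end{proof}

The functions $(\gamma_1,\dots,\gamma_N)=(x,y,e)$ define an \'etale map $M\to\A^N$. Let $\partial_1,\dots,\partial_N$ be the corresponding coordinate vector fields. Consider the subring
\[
K^\circ=\C[x,y,e^{\pm1},u,g^{-1}]\subset K .
\]
It contains $y_j'=eP_j$, and $\cO(M)=K^\circ/(y_1',\dots,y_m')$.

\begin{Lemma}\label{quot}\quad
\begin{itemize}\itemsep=0pt
\item[$(1)$] For $t\in\{0,1\}$, the inclusion $K^\circ[\beta_1,\dots,\beta_N]\subset V$ induces an isomorphism of commutative rings
\[
\cO(M)[\beta_1,\dots,\beta_N]\cong V/I_t .
\]
The quotient map from $V$ does not increase the degree in the $\beta$-variables.
\item[$(2)$] The derivation $D_{i,0}$ preserves $K^\circ$ and induces $\partial_i$ on $\cO(M)$. Also, $D_{N,p}K^\circ=0$ for $p\ge1$.
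\end{itemize}
\end{Lemma}

\begin{proof}
By \eqref{T} and \eqref{H}, the ideal $I_t$ is generated by
\begin{equation}\label{gens}
(n+1)\gamma_{i,n+1}+t(\wt\gamma_{i,n})\gamma_{i,n},\qquad
(n+1)\beta_{i,n+1}+t(\wt\beta_{i,n})\beta_{i,n}.
\end{equation}
These relations replace each $\gamma_{i,n}$ and $\beta_{i,n}$ with $n\ge1$ by a scalar multiple of $\gamma_{i,0}$ and $\beta_{i,0}$, respectively. Since $\wt y_j=0$, they replace $y_j'$ by zero. The relations in \eqref{K} then become $P_j=0$. This proves (1).

The ring $K^\circ$ is \'etale over $\C[x,y,y',e]$. As in Lemma~\ref{etale}(3), it is preserved by $D_{i,0}$ and killed by $D_{N,p}$ for $p\ge1$. Since $D_{i,0}y_j'=0$, the derivation $D_{i,0}$ descends to $\cO(M)$. There it sends $\gamma_j$ to $\delta_{ij}$, so it equals $\partial_i$.
\end{proof}

\subsection{The Poisson structure and classical freeness}

\begin{Proposition}\label{variety}\quad
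\begin{itemize}\itemsep=0pt
\item[$(1)$] We have $R_V\cong\cO(T^*M)$ as Poisson algebras.
\item[$(2)$] The vertex algebra $V$ is classically free.
\end{itemize}
\end{Proposition}

\begin{proof}
(1) By \eqref{star}, we have $a*_0b\equiv ab$ modulo $I_0$. Lemmas~\ref{Ot} and~\ref{quot} give
\[
R_V=\cO(M)[\beta_1,\dots,\beta_N]=\cO(T^*M),
\]
where $\beta_i$ is the symbol of $\partial_i$. Modulo $I_0$, the factor $\exp(zT)$ in \eqref{wick} can be omitted. The coefficient of $z^{-1}$ then comes from single contractions with $p=q=0$:
\[
a_{(0)}b\equiv\sum_i\bigl((E_{i,0}a)(D_{i,0}b)-(D_{i,0}a)(E_{i,0}b)\bigr)\pmod{I_0}.
\]
By Lemma~\ref{quot}(2), this is the canonical Poisson bracket on $T^*M$.

(2) Give the variables $\gamma_{i,k}$ and $\beta_{i,k}$ the order $k$. Let $G^n$ be the ideal of the commutative ring $V$ generated by their monomials of total order at least $n$. Thus $G^n=V$ for $n\le0$ and $G^1=I_0$.

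The derivations $D_{i,k}$ and $E_{i,k}$ map $G^n$ into $G^{n-k}$, and $TG^n\subset G^{n+1}$. So for $a\in G^n$ and $b\in G^{n'}$, a term of $a_{(k)}b$ with $j$ contractions lies in $G^{n+n'+j-k-1}$. It follows that $F^nV\subset G^n$, and that the induced map $\gr_FV\to\gr_GV$ is a homomorphism of differential algebras.

The ring $V$ is flat over $\cS$ by Lemma~\ref{etale}. Hence
\[
\gr_GV=R_V[\gamma_{i,k},\beta_{i,k}\mid k\ge1].
\]
Since $T^*M$ is \'etale over $\A^{2N}$, the ring $\cO(J_\infty T^*M)$ is the polynomial ring over $R_V$ in the divided derivatives of positive order of $\gamma_i$ and $\beta_i$. The composite
\[
\cO(J_\infty T^*M)\longrightarrow\gr_FV\longrightarrow\gr_GV
\]
is the identity on $R_V$ and sends these derivatives to $\gamma_{i,k}$ and $\beta_{i,k}$. It is therefore an isomorphism, and the surjection \eqref{jets} is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
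The symplectic leaves of $T^*M$ are its finitely many connected components, and the central charge is $2N=2\dim M$. The theorem now follows from Propositions~\ref{va}, \ref{simple} and~\ref{variety}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bir}]
After multiplying by affine spaces, we may assume that all $Y_i$ have the same dimension $d$. By generic smoothness, a transcendence basis of $\C(Y_i)$ defines an \'etale map $Z_i\to\A^d$ on some non-empty affine open subset $Z_i\subset Y_i$. Apply Theorem~\ref{main} to $Z=Z_1\sqcup\dots\sqcup Z_r$. The components of $X_V$ are the varieties $T^*(Z_i\times\A^m\times\mathbb G_m)$, and the $i$-th is stably birational to $Y_i$.
\end{proof}

\begin{Remark}\label{sharp}
Let $W$ be a simple conformal vertex algebra with non-negative weights. Then $\Spec R_W$ is connected. Indeed, $R_W$ is non-negatively graded with degree zero part $W_0$, so every idempotent $\varepsilon$ of $R_W$ lies in $W_0$. The vertex subalgebra generated by $W_0$ is commutative. In it we have $(1-2\varepsilon)T\varepsilon=0$ and $(1-2\varepsilon)^2=1$, so $T\varepsilon=0$. Hence $\varepsilon_{(-1)}$ is an idempotent operator commuting with all modes. By simplicity, $\varepsilon$ is $0$ or $1$.
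\end{Remark}

\section{Classification of irreducible positive energy modules}

In this section, we use Lemma~\ref{Ot} with $t=1$ to prove Theorem~\ref{modules}. We write $[a]$ for the class of $a$ in $A(V)$ and $*$ for the product of $A(V)$.

\begin{Lemma}\label{rel}
For $f,f'\in K^\circ$, the following relations hold in $A(V)$:
\begin{gather*}
[f]*[f']=[ff'],\qquad [\beta_i]*[\beta_j]=[\beta_j]*[\beta_i],\\
[\beta_i]*[f]-[f]*[\beta_i]=[D_{i,0}f],\qquad [\omega]=0 .
\end{gather*}
\end{Lemma}

\begin{proof}
The first two relations hold because no contraction occurs. A term of \eqref{expand} satisfies $l_\nu=k_\nu$ exactly when it involves only the contractions $E_{i,p}\otimes D_{i,0}$ with $i<N$ and $D_{N,p}\otimes E_{N,0}$. By \eqref{star} and Lemma~\ref{quot}(2), we obtain
\begin{alignat*}{2}
[\beta_i]*[f]&=[\beta_if]+[D_{i,0}f],&\qquad [f]*[\beta_i]&=[\beta_if]\qquad (i<N),\\
[\beta_N]*[f]&=[\beta_Nf],&\qquad [f]*[\beta_N]&=[\beta_Nf]-[D_{N,0}f].
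\end{alignat*}
This proves the third relation. Finally, $\gamma_{i,1}$ for $i<N$ and $\beta_{N,1}$ belong to $I_1$ by \eqref{gens}. Hence $\omega\in I_1$ by \eqref{omega}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{modules}]
The algebra $\mathcal D(M)$ is generated by $\cO(M)$ and the commuting elements $\partial_i$, subject to $\partial_if-f\partial_i=\partial_i(f)$. It is a free left $\cO(M)$-module on the monomials $\partial^\alpha$. By Lemmas~\ref{quot} and~\ref{rel}, there is a homomorphism
\[
\Phi\colon\ \mathcal D(M)\to A(V),\qquad f\mapsto[f],\qquad \partial_i\mapsto[\beta_i].
\]

Identify $A(V)$ with $\cO(M)[\beta_1,\dots,\beta_N]$ as a vector space, using Lemmas~\ref{Ot} and~\ref{quot}. By \eqref{star}, the element $\Phi(f\partial^\alpha)$ equals $f\beta^\alpha$ plus terms of smaller degree in the $\beta_i$. Thus $\Phi$ is bijective, and
\[
A(V)\cong\mathcal D(M)=\mathcal D(M_1)\times\dots\times\mathcal D(M_r).
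\]

An irreducible module for a finite product of algebras is an irreducible module for exactly one factor. The parametrization now follows from Proposition~\ref{zhu}. Since $[\omega]=0$, the operator $L(0)$ vanishes on the top component.
\end{proof}

\appendix

\section{Operator product expansions for the smallest examples}

Take $d=0$, $m=1$ and $P=u^r-1$ with $r\ge2$. The relation in \eqref{K} is then \eqref{small}. The vertex algebra $V$ has central charge $4$, and $X_V$ is the disjoint union of $r$ copies of $T^*(\A^1\times\mathbb G_m)$.

The strong generators $y$, $e^{\pm1}$, $u^{\pm1}$, $\beta_1$, $\beta_2$ have conformal weights $0$, $\pm1$, $0$, $1$, $0$. Applying $D_{1,1}$ and $D_{2,0}$ to \eqref{small}, we find that, up to skew-symmetry, their non-trivial operator product expansions are
\begin{gather*}
\beta_1(z)y(w)\sim\frac1{z-w},\qquad
\beta_2(z)e(w)\sim\frac1{z-w},\qquad
\beta_2(z)e^{-1}(w)\sim-\frac{e^{-2}(w)}{z-w},\\
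\beta_1(z)u^{\pm1}(w)\sim\pm\frac{\bigl(e^{-1}u^{\pm1-r}\bigr)(w)}{r(z-w)^2},\qquad
\beta_2(z)u^{\pm1}(w)\sim\mp\frac{\bigl(e^{-1}(u^{\pm1}-u^{\pm1-r})\bigr)(w)}{r(z-w)} .
\end{gather*}

\end{document}
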